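\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, natbib}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Preference Learning in Logit School Choice:\\ Boston Beats Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare school choice mechanisms in a large market with any number of schools, arbitrary qualities and capacities, and no priorities. Preferences follow the logit model or, more generally, a Luce model with a log-concave distribution function. We prove that Deferred Acceptance (DA) with a single lottery gives every type of student the lowest expected utility among all incentive-compatible, ordinally efficient allocations, although no strategy-proof ordinal mechanism does better. Hence every equilibrium of the Boston mechanism or of the pseudo-market dominates DA ex ante. In two models of costly preference learning, these mechanisms also induce more learning and higher welfare net of its cost. DA can forgo almost the entire value of information in markets where Boston realizes most of it.
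\end{abstract}

\section{Introduction}

Since \citet{as2003}, much of the debate on school choice has concerned two mechanisms. The Boston mechanism makes admissions final round by round, so a student must weigh how much she likes a school against her chance of getting in. Deferred Acceptance (DA) keeps admissions tentative, so she can safely report her true ranking. This safety has a price: DA cannot tell a strong preference from a slight one, and it settles conflicts between them by lottery.

\citet{lee2022} argues that the price is higher when families must pay to learn their preferences. A mechanism that leans on lotteries gives little reason to learn. Uninformed students follow the common prior, and their similar reports make the mechanism lean on lotteries even more. Lee establishes this in a market with three schools and a single uniformly distributed preference shock, and expects the loss to persist in richer settings.

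Whether it does is unclear even when information is free. The known theorems in favor of Boston concern markets in which all students have the same ranking, markets in which the schools are symmetric, or markets with two or three schools. Real markets have many schools of unequal size and popularity, and students who agree only in part. Boston equilibria are then hard to compute, and they need not be efficient.

We answer the question for the logit model and for a nonparametric class that contains it. A unit mass of students is assigned to $m$ schools with arbitrary capacities. Each school $j$ has an arbitrary popularity weight $w_j$. A student's payoffs are independent across schools, with distribution functions $F^{w_j}$. The function $F$ is log-concave and may be private to the student. As the weights move apart, rankings range from uniformly random to nearly unanimous.

We begin with free information. DA with a single lottery is \emph{ordinal}, since it uses only rankings. It is also \emph{ordinally efficient}, since no exchange of probability shares benefits students whatever their intensities. Our main result is that these two properties place DA at opposite extremes (Theorem \ref{thm:main}). Among incentive-compatible allocations, and for every type $F$, expected utilities satisfy
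\[
\text{any ordinal allocation}\ \le\ \text{DA}\ \le\ \text{any ordinally efficient allocation}.
\]
Every Boston equilibrium is ordinally efficient. It therefore beats DA under any tie-breaking rule, as well as Top Trading Cycles. In logit markets the gain is strict whenever schools have at least three levels of selectivity (Corollary \ref{cor:boston}).

We then make information costly. If learning affects a student's type but not the popularity of schools, every student is weakly better off under Boston, for arbitrary and heterogeneous costs (Proposition \ref{prop:types}). If less informed students crowd toward the schools with the best reputation, Lee's feedback loop is present. Boston then yields more learning and higher net welfare than DA whenever the DA equilibrium condition has a unique solution, and otherwise we compare extreme equilibria (Proposition \ref{prop:precision}). The gap can be nearly as large as the first-best gain from matching students to schools that suit them (Proposition \ref{prop:size}).

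The proof does not solve for an equilibrium. We perturb a student's intensities in a way that preserves her ranking, and compute her gain twice: once if she keeps her report, and once if she revises it. After averaging over perturbations, the first gain measures the quality of her assignment. Under ordinal efficiency the second depends only on enrollments, so it is the same as under DA. The option to revise is worthless under DA and has nonnegative value elsewhere. This gives the comparison.

The results have limits. Welfare is evaluated before payoffs are drawn, and all students play optimally, so the concern of \citet{ps2008} for sincere students is not addressed. Priorities enter only through Corollary \ref{cor:groups}. Students learn about every school, but they choose among fewer signals than Lee's rationally inattentive students, and Lee's model is not a special case of ours. Finally, some restriction on preferences is necessary (Proposition \ref{prop:limits}).

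\subsection{Related Literature}

Under complete information and strict priorities, DA weakly dominates every Boston equilibrium \citep{es2006}. \citet{miralles2009} and \citet{acy2011} reverse the ranking when there are no priorities and all students rank schools alike. In that case the gain holds for every realization of payoffs, which is stronger than our ex ante conclusion. We borrow from \citet{acy2011} the device of letting a student imitate the population. \citet{fn2016} treat symmetric environments, in which truth-telling is a Boston equilibrium, and \citet{ortega2026} compares average ranks in large random markets under truthful reports. Closest to our question are \citet{ahm2023}. Their main model has three students and two schools. They show that interim dominance is fragile but that Boston is better ex ante when values are independent across schools. \citet{troyan2012} studies the effect of priorities.

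Ordinal efficiency and its characterization by acyclicity are due to \citet{bm2001}. In large markets, random serial dictatorship is ordinally efficient \citep{ck2010}, and it is essentially the only symmetric, strategy-proof ordinal mechanism with this property \citep{lp2016, ashlagishi2016}. Theorem \ref{thm:main} says which way welfare moves when either ordinality or ordinal efficiency is dropped. Its upper bound for ordinal mechanisms is related to the optimization of choice sets under logit demand in \citet{ashlagishi2016}. The lower bound is our main contribution. \citet{acy2015} compare mechanisms in a continuum by the scope of their efficiency, and \citet{tokarski2026} characterizes when the pseudo-market of \citet{hz1979} maximizes utilitarian welfare. We do not claim that Boston or the pseudo-market is optimal.

Preference learning in assignment problems is also studied by \citet{bade2015}, \citet{artemov2021}, \citet{maxey2024} and \citet{ap2026}. \citet{ch2022} show that Boston, unlike DA, rewards learning about intensities, and that the two cannot be ranked by welfare in general. We identify a broad class of markets in which they can.

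The perturbation in our proof was suggested by the fact that the inverse of a subordinator maps exponential variables to exponential variables, which is used in the genealogy of branching processes \citep{fmm2019}. No result from that theory is needed.

\section{Model}

There is a unit mass of students and there are $m\ge2$ schools. School $j$ has capacity $\lambda_j>0$ and weight $w_j>0$, and $\sum_j\lambda_j\ge1$. Students maximize expected payoff. We write $u\in\R^m$ for a student's expected payoffs from the schools, given her information.

A \emph{type} is a continuous distribution function $F$ with finite mean such that $\log F$ is concave. It is \emph{strict} if $\log F$ is strictly concave on the interval $I_F=\{t:0<F(t)<1\}$. The normal, uniform, exponential, lognormal and Gumbel distributions are strict types. A student of type $F$ draws $u_1,\dots,u_m$ independently, with
\[
\Pr[u_j\le t]=F(t)^{w_j}.
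\]
The distribution of types in the population is arbitrary. The leading case is the \emph{logit model} $u_j=q_j+\sigma\theta_j$, where $q_j$ is the quality of school $j$ and the $\theta_j$ are independent standard Gumbel variables, centered to have mean zero. Here $F$ is the distribution function of $\sigma\theta_j$ and $w_j=e^{q_j/\sigma}$.

It is convenient to measure payoffs on a common scale. Call $y_j=-\log F(u_j)$ the student's \emph{mismatch} with school $j$. For every type, the $y_j$ are independent exponential variables with rates $w_j$, and
\[
u_j=\psi(y_j),\qquad \psi(t)=F^{-1}(e^{-t}).
\]
Log-concavity of $F$ means that $\psi$ is a convex, strictly decreasing bijection from $(0,\infty)$ to $I_F$. The vector $u$ is integrable and has a positive density on $I_F^m$. The favorite school in a set $S$ is $j$ with probability $w_j/\sum_{k\in S}w_k$, as in \citet{luce1959}. Functions of one variable are applied to vectors coordinatewise.

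\subsection{Matching mechanisms}

Fix an anonymous mechanism and the strategies of the other students. Each report gives a student a lottery over schools, so she faces a \emph{menu}: a compact set $X$ of probability vectors. Her indirect utility is
\[
U(u)=\max_{x\in X}\ u\cdot x .
\]
The function $U$ is convex, nondecreasing and Lipschitz. For almost every $u$, the optimal lottery $x(u)$ is unique and equals $\nabla U(u)$. Enrollments are $n_j=\E[x_j(u)]$, averaged over the population. The menu is \emph{feasible} if $n_j\le\lambda_j$ for all $j$. We write $V(F)=\E[U(\psi(y))]$ for the expected utility of type $F$, whether or not that type is present in the population.

A menu is \emph{ordinal} if, for each ranking, a single lottery is optimal for all $u$ weakly consistent with that ranking. Every strategy-proof mechanism that takes rankings as reports has an ordinal menu. A feasible menu is \emph{ordinally efficient} if no assignment of lotteries that respects capacities gives almost every student a lottery that first-order dominates $x(u)$, and gives a positive mass of students a different lottery.

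\paragraph{DA.} Without priorities and with a single lottery, DA lets students choose in lottery order. Open schools fill at rates proportional to their weights, so enrollments are
\begin{equation}\label{eq:nD}
n^D_j=\min\{\lambda_j,\ \bar\ell\, w_j\},\qquad\text{with $\bar\ell$ such that }\textstyle\sum_j n_j^D=1 .
\end{equation}
Put $\ell_j=n_j^D/w_j$ and number the schools so that $\ell_1\ge\dots\ge\ell_m$. School $1$ is the least selective. Let $\ell_{m+1}=0$, $W_0=0$, $W_k=w_1+\dots+w_k$ and $M_k(u)=\max_{j\le k}u_j$. A student chooses from $\{1,\dots,k\}$ with probability $\tau_k$, and her indirect utility is $U^D$, where
\begin{equation}\label{eq:UD}
\tau_k=(\ell_k-\ell_{k+1})W_k,\qquad U^D(u)=\sum_k\tau_kM_k(u).
\end{equation}
We write $V^D(F)$ for her expected utility. It does not depend on the distribution of types. Conversely, under any numbering, a menu with $U=\sum_k\tau'_kM_k$ has enrollments
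\begin{equation}\label{eq:nested}
n_j/w_j=\sum_{k\ge j}\tau'_k/W_k ,
\end{equation}
so $\tau'$ is determined by the enrollments as in \eqref{eq:UD}.

\paragraph{Boston.} We describe the mechanism by cutoffs, following \citet{al2016} and \citet{agarwal2018}. A student lists all schools and applies to them in order until one accepts her. School $j$ has a cutoff $P_j\in[0,m]$. It accepts an application made in round $i$ if
\[
i-1+\omega_i\le P_j ,
\]
where $\omega_i$ is uniform on $(0,1)$ and is unknown when the list is submitted. A student's numbers $\omega_1,\dots,\omega_m$ may be all equal (single tie-breaking) or independent (multiple tie-breaking). An \emph{equilibrium} is a cutoff vector whose menu is feasible, with $P_j=m$ at every school that has vacant seats. If no seat is vacant, we set $P_j=m$ at a school that fills last and thus turns nobody away. Every list then leads to an assignment.

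\paragraph{Pseudo-market.} An equilibrium is a price vector $p\ge0$, zero at schools with vacant seats, such that the menu of all lotteries with $p\cdot x\le1$ is feasible.

\subsection{Information acquisition}

We consider two technologies. In both, students choose their information before they report, taking the equilibrium menu as given.

\paragraph{Choosing a type.} Each student has her own set of available types and her own cost function on this set. Both are arbitrary. For example, suppose that true payoffs are i.i.d.\ across schools and that a student applies one signal structure of her choice to each school. Then $w_j=1$ and $F$ is the distribution of her posterior mean, which we require to be a type. Normal signals about normal payoffs, priced by mutual information, are a special case. Unequal weights arise if school $j$ offers $w_j$ such programs and an admitted student takes the one she likes best.

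\paragraph{Choosing a precision.} Here $\sum_j\lambda_j=1$, and true payoffs are $q_j+\bar\theta_j$ with independent centered standard Gumbel shocks. For each $\sigma\in(0,1]$ one can write $\bar\theta_j=\sigma\theta_j+\eta_j$, where $\theta_j$ is again centered standard Gumbel and $\eta_j$ is independent of $\theta_j$ with mean zero \citep{cardell1997}. A student who chooses precision $\sigma\in[\sigma_0,1]$ observes $\theta$ and pays $C(\sigma)$. We assume that $\sigma_0>0$ and that $C$ is continuous and strictly convex. She solves
\begin{equation}\label{eq:problem}
\max_{\sigma\in[\sigma_0,1]}\ \E[U(q+\sigma\theta)]-C(\sigma).
\end{equation}
A \emph{symmetric equilibrium} consists of a precision $\sigma$ and an equilibrium menu of the logit market with weights $e^{q_j/\sigma}$, such that $\sigma$ solves \eqref{eq:problem}. A lower $\sigma$ spreads the weights apart and makes rankings more alike. This is the channel emphasized by \citet{lee2022}.

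\section{Equilibrium Analysis}

We first record two preliminary facts. The first adapts \citet{bm2001} to the continuum. Arguments related to the second appear in \citet{miralles2009} and \citet{acy2015}. Proofs not given in the text are in the Appendix.

\begin{lemma}\label{lem:index}
A feasible menu is ordinally efficient if and only if there are numbers $p_j\ge0$, zero at schools with vacant seats, such that for almost every student
\begin{equation}\label{eq:index}
x_j(u)>0\ \text{ and }\ u_k>u_j\quad\Longrightarrow\quad p_k>p_j .
\end{equation}
\end{lemma}

Pseudo-market prices satisfy \eqref{eq:index}, since nobody buys a school when a better one costs no more. For Boston, the numbers $m-P_j$ play the same role.

\begin{lemma}\label{lem:boston}
The Boston mechanism has an equilibrium, and every equilibrium menu is ordinally efficient. If $\ell_1,\dots,\ell_m$ take at least three distinct values, then $U\ne U^D$ in every equilibrium.
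\end{lemma}

\subsection{The benchmark of free information}

\begin{theorem}\label{thm:main}
Fix any capacities, weights and distribution of types, and any feasible menu.
\begin{enumerate}
\item If the menu is ordinally efficient, then $n=n^D$ and $V(F)\ge V^D(F)$ for every type $F$.
\item If, in addition, the types in the population are strict and $U\neq U^D$, then $V(F)>V^D(F)$ for every strict type $F$.
\item If the menu is ordinal, then $V(F)\le V^D(F)$ for every type $F$.
\end{enumerate}
\end{theorem}

Lemma \ref{lem:boston} and the theorem give the following.

\begin{corollary}\label{cor:boston}
Every type weakly prefers every equilibrium of the Boston mechanism, and of the pseudo-market, to DA and to every other anonymous strategy-proof ordinal mechanism. In a logit market in which the $\ell_j$ take at least three distinct values, the preference for Boston is strict.
\end{corollary}

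The proof compares whole distributions. Let $Y$ be the mismatch of a randomly drawn student with her assigned school, and let $Y^D$ be the same variable under DA. We show that ordinal efficiency implies
\begin{equation}\label{eq:dominance}
\E\min\{Y,T\}\le\E\min\{Y^D,T\}\qquad\text{for every }T>0 .
\end{equation}

To see why, cut the band $(s,s+T)$ out of the mismatch scale. Mismatches inside the band fall to $s$, and those above it fall by $T$. No ranking is reversed. Since exponential variables are memoryless, this has the same effect on the distribution of $y$ as marking some schools at random and capping their mismatches at $s$. Under ordinal efficiency only the least selective marked school matters. The gain from the cut is therefore an average of gains from improving a single school. By the envelope theorem, these gains integrate over $s$ to enrollments. A student who keeps her old report gains less, and her gain integrates to $\E\min\{Y,T\}$. Under DA she loses nothing by keeping her report, so DA attains the bound.

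Log-concavity is used twice. It makes the weights in the integral over $s$ nonnegative, and it turns \eqref{eq:dominance} into a ranking of expected utilities.

\subsection{Equilibrium when information is costly}

Theorem \ref{thm:main} covers types that nobody chooses, so it applies directly to the first technology.

\begin{proposition}\label{prop:types}
Suppose that students choose types. Take any equilibrium with an ordinally efficient menu, such as any Boston equilibrium.
\begin{enumerate}
\item Every student's payoff net of learning costs is at least her net payoff under DA. The latter is at least her net payoff in any equilibrium with an ordinal menu.
\item Suppose that a student's available types have the form $u=\bar u+\sigma\psi(y)$, where the constant $\bar u$ and the function $\psi$ are fixed and she chooses $\sigma>0$, as with normal signals. Then either her optimal choices of $\sigma$ are the same as under DA, or each of them is at least as large as each optimal choice under DA.
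\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:main} to the equilibrium distribution of types, subtract the student's cost and maximize over her available types. This gives Part 1. In Part 2, her gross payoff is $\bar u+\sigma v$ in the given equilibrium and $\bar u+\sigma v^D$ under DA, with $v\ge v^D$. If $v=v^D$, the two problems coincide. Otherwise, adding the optimality conditions of $\sigma$ and $\sigma^D$ gives $(\sigma-\sigma^D)(v-v^D)\ge0$.
\end{proof}

With the second technology the weights are endogenous. We summarize an allocation by its \emph{fit} $g=\E[\theta\cdot x]$, the average standardized shock at the assigned school. Define
\[
\Pi(g)=\max_{\sigma\in[\sigma_0,1]}\{\sigma g-C(\sigma)\},
\]
and let $b(g)$ be the maximizer. The function $b$ is continuous and nondecreasing, and $\Pi$ is strictly increasing. A student can change her precision while keeping her report as a function of $\theta$. Since such a change is unprofitable and $n=\lambda$, every symmetric equilibrium of every mechanism satisfies
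\begin{equation}\label{eq:foc}
\sigma=b(g),\qquad\text{net welfare}=q\cdot\lambda+\Pi(g).
\end{equation}
Because $\E M_k=\sigma\log W_k$, the fit under DA at precision $\sigma$ is
\[
g^D(\sigma)=\sum_k\tau_k\log W_k-\sum_j\lambda_j\log w_j,\qquad w_j=e^{q_j/\sigma}.
\]
For each numbering of the schools this expression is smooth in $\sigma$, and admissible numberings agree when some $\ell_j$ are tied. Hence $g^D$ is Lipschitz. The equilibrium condition for DA is
\begin{equation}\label{eq:fixed}
\sigma=b(g^D(\sigma)).
\end{equation}
Let $\sigma_-$ and $\sigma_+$ be its smallest and largest solutions, and put $N_\pm=q\cdot\lambda+\Pi(g^D(\sigma_\pm))$. The solution is unique if, for instance, $\inf C''$ exceeds the Lipschitz constant of $g^D$, since the right side of \eqref{eq:fixed} is then a contraction.

\begin{proposition}\label{prop:precision}
Suppose that students choose precisions.
\begin{enumerate}
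\item Every symmetric equilibrium with an ordinally efficient menu has precision at least $\sigma_-$ and net welfare at least $N_-$. For Boston, net welfare exceeds $N_-$ if the numbers $\lambda_je^{-q_j/\sigma_-}$ take at least three distinct values.
\item Every symmetric equilibrium with an ordinal menu has precision at most $\sigma_+$ and net welfare at most $N_+$.
\item Suppose that $C$ is twice differentiable with $C''(\sigma)>(1+2\sqrt m)\|q\|_2/\sigma^2$ for all $\sigma$. Then all equilibria are symmetric, and the DA equilibria are exactly the solutions of \eqref{eq:fixed}. For each of them, some Boston equilibrium has weakly higher precision and net welfare.
\end{enumerate}
\end{proposition}

In particular, if \eqref{eq:fixed} has a unique solution, then every symmetric Boston equilibrium has weakly more learning and higher net welfare than any symmetric DA equilibrium. Preferences are also weakly more diverse under Boston, because the share of students who rank a given pair of schools against the prior increases with $\sigma$.

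\subsection{The size of DA's efficiency loss}

A random assignment has fit $0$, and no assignment has fit above $\E\max_j\theta_j=\log m$. The two mechanisms can lie near opposite ends of this range.

\begin{proposition}\label{prop:size}
Let $m\ge3$ and $\lambda_j=1/m$. For every $\varepsilon>0$ there are qualities $q$ such that, at every common precision $\sigma\in[\sigma_0,1]$, DA has fit at most $\varepsilon$ and every Boston equilibrium has fit at least
\[
\left(1-\tfrac1m\right)\log(m-1)-\varepsilon .
\]
\end{proposition}

By \eqref{eq:foc}, in these markets students under DA learn and gain almost as if information were worthless. Under Boston, the marginal return to precision is a fraction of its first-best value $\log m$, and this fraction tends to one as $m$ grows.

\subsection{Priorities and the role of the assumptions}

Suppose now that students belong to finitely many observable groups, such as neighborhoods. Each group has its own weights and its own distribution of types. Each school has an arbitrary weak priority order over groups, and DA breaks ties by a single lottery. Replacing DA by Boston may then move seats between groups, and we make no claim about that reform. A reform that holds each group's seats fixed is always an improvement.

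\begin{corollary}\label{cor:groups}
Give each group the seats that it obtains under DA, and run the Boston mechanism within each group. In every equilibrium, every type in every group is weakly better off than under DA. If students choose types, every student is weakly better off net of learning costs.
\end{corollary}

\begin{proof}
Under DA, the members of a group choose from nested sets determined by their lottery numbers. These sets depend only on the distribution of rankings, and hence not on types. By \eqref{eq:nested}, the group's menu is the DA menu of the market formed by the group and its seats. Apply Corollary \ref{cor:boston} and Proposition \ref{prop:types} to that market.
\end{proof}

Neither of our two restrictions on preferences can simply be dropped.

\begin{proposition}\label{prop:limits}
In each of the following cases there is a three-school market with free information in which DA gives strictly higher expected utility than some Boston equilibrium:
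\begin{enumerate}
\item payoffs are independent with distribution functions $F^{w_j}$, but $F$ is not log-concave;
\item payoffs are independent with log-concave distribution functions (atoms allowed), but these are not powers of a common function.
\end{enumerate}
\end{proposition}

\section{Conclusion}

In large logit markets without priorities, and in their log-concave generalizations, DA with a single lottery is the best strategy-proof ordinal mechanism and the worst ordinally efficient one. Boston's advantage therefore requires neither unanimous rankings nor symmetric schools, and it holds for any number of schools. The same advantage raises the return to learning. We leave open whether the comparison holds for normal shocks with unequal qualities, and for students who can direct their attention to particular schools.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:index}}

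Suppose that the menu is ordinally efficient. Draw an arc $j\to k$ if a positive mass of students have $x_j(u)>0$ and $u_k>u_j$. Shifting a small part of these students' probability from $j$ to $k$ is a first-order improvement. It would be feasible if $k$ had vacant seats. Shifting equal total masses along the arcs of a cycle would also be feasible. So there are no cycles, and no arc enters a school with vacant seats. Let $p_k$ be the length of the longest path that ends at $k$. Then \eqref{eq:index} holds.

Conversely, let $p$ be as in the lemma. A lottery $x'\ne x(u)$ that first-order dominates $x(u)$ is obtained by moving probability from schools in the support of $x(u)$ to better ones. Hence $p\cdot x'>p\cdot x(u)$. An improving assignment would have enrollments $n'$ with $p\cdot n'>p\cdot n=p\cdot\lambda$, which violates capacities. \qed

\subsection{Proof of Lemma \ref{lem:boston}}

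\emph{Existence.} For any $P\in[0,m]^m$, each list gives a vector of admission probabilities that is continuous in $P$. Give payoff zero to a student who is rejected everywhere. For each $P$ the optimal vector is unique for almost every $u$, so enrollments $n(P)$ are continuous by dominated convergence. Fix $\delta>0$. By Brouwer's theorem, some $P$ equals the projection of $P+(1+\delta)\lambda-n(P)$ on $[0,m]^m$.

At this point, $n_j(P)>(1+\delta)\lambda_j$ would force $P_j=0$ and thus $n_j(P)=0$, which is absurd. Also, $n_j(P)<(1+\delta)\lambda_j$ forces $P_j=m$, and this inequality holds for some $j$. Any limit point of these cutoffs as $\delta\to0$ is an equilibrium.

\emph{Ordinal efficiency.} We verify \eqref{eq:index} for $p_j=m-P_j$. Take a student with distinct payoffs and an optimal list. Suppose that the list has $j$ in position $i$ and yields $j$ with positive probability.

First, every school that the list yields with positive probability after round $i$ is worse than $j$. Otherwise let $l$ be the best such school. Then $P_l>i$. Exchanging $j$ and $l$ gives the student $l$ whenever she reaches round $i$, which is a strict improvement.

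Now suppose that $u_k>u_j$ and $P_k\ge P_j$, and let $i'$ be the position of $k$. We have $P_k\ge P_j>i-1$. If $i'<i$, school $k$ accepts surely and round $i$ is never reached. So $i'>i$. Exchange $j$ and $k$. If the student reaches round $i$ and $k$ accepts her, she is strictly better off, by the previous paragraph. This event has positive probability. If $k$ rejects her, then $P_j\le P_k<i$. Neither school would accept her in round $i'$, so her outcome is unchanged. This contradicts optimality.

\emph{Difference from DA.} Suppose that the $\ell_j$ take at least three values. Under DA, a student with $u_1<\dots<u_m$ receives the lottery $\tau$. It puts positive probability on at least two schools with $\ell_j<\ell_1$. Neither can be obtained surely, since $U^D(e_j)=\sum_{k\ge j}\tau_k<1$, where $e_j$ is the unit vector. If $U=U^D$, some Boston list yields $\tau$. The later of the two schools on that list has $P_j>1$, so $U(e_j)=1$, a contradiction. \qed

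\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The perturbation}

Fix a menu and a type $F$ with its function $\psi$. Let $r=-\psi'$, using the right derivative. It is positive, nonincreasing and right-continuous. Hence there is a nonnegative measure $\nu$ on $[0,\infty)$ with
\[
\nu([0,t])=1/r(t)\qquad(t>0).
\]
If $\nu$ has an atom at $0$, then $r$ is bounded and we extend $\psi$ continuously to $0$. Otherwise the value $s=0$ is ignored below.

Fix $T>0$. For $s\ge0$, define the nondecreasing map
\[
K_s(t)=\min\{t,\ \max\{s,t-T\}\}.
\]
To \emph{cap} school $j$ means to replace $y_j$ by $\min\{y_j,s\}$. Write $y^{j,s}$ for the resulting vector. Define
\begin{align*}
A(s)&=\E\big[x(\psi(y))\cdot\big(\psi(K_sy)-\psi(y)\big)\big],\\
B(s)&=\E\big[U(\psi(K_sy))-U(\psi(y))\big],\\
\Delta_j(s)&=\E\big[U(\psi(y^{j,s}))-U(\psi(y))\big].
\end{align*}
All three integrands are nonnegative and integrable. The lottery $x(\psi(y))$ remains available after the perturbation, so
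\begin{equation}\label{eq:IC}
B(s)-A(s)=\E\big[U(\psi(K_sy))-x(\psi(y))\cdot\psi(K_sy)\big]\ge0 .
\end{equation}
Let $n_j^F=\E[x_j(\psi(y))]$, and let $Y^F$ be the mismatch of a type-$F$ student with her assigned school.

\begin{claim}\label{cl:integrals}
$\int A\,d\nu=\E\min\{Y^F,T\}$ and $\int\Delta_j\,d\nu=n_j^F/w_j$.
\end{claim}

\begin{proof}
For $z>0$,
\[
\psi(K_sz)-\psi(z)=\int_0^z r(t)\,\mathbf 1\{t\ge s\}\,\mathbf 1\{t\ge z-T\}\,dt .
\]
Integrating over $s$ with respect to $\nu$ cancels $r(t)$ and leaves $\min\{z,T\}$. The first identity follows by Tonelli's theorem.

For almost every $y_{-j}$, the function $t\mapsto U(\psi(t,y_{-j}))$ is locally Lipschitz, with derivative $-r(t)\,x_j(\psi(t,y_{-j}))$ almost everywhere. Put $\xi_j(t)=\E[x_j(\psi(t,y_{-j}))]$. Since $\Pr[y_j>t]=e^{-w_jt}$,
\[
\Delta_j(s)=\int_s^\infty r(t)\,\xi_j(t)\,e^{-w_jt}\,dt .
\]
Integrating with respect to $\nu$ gives $\int_0^\infty\xi_j(t)e^{-w_jt}dt=n_j^F/w_j$.
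\end{proof}

\begin{claim}\label{cl:marks}
Mark each school $j$ with probability $1-e^{-w_jT}$, independently of the other schools and of $y$. Then $K_sy$ has the same distribution as $y$ with all marked schools capped.
\end{claim}

\begin{proof}
Both vectors have independent coordinates. In both, coordinate $j$ exceeds $t\ge0$ with probability $e^{-w_jt}$ if $t<s$, and with probability $e^{-w_j(t+T)}$ if $t\ge s$.
\end{proof}

Given a numbering of the schools, the first marked school is $j$ with probability
\[
\pi_j=e^{-W_{j-1}T}-e^{-W_jT}.
\]
Suppose that the numbering satisfies $\ell_1\ge\dots\ge\ell_m$. Then $Y^D$ is exponential with rate $W_k$ with probability $\tau_k$. Summation by parts gives
\begin{equation}\label{eq:YD}
\E\min\{Y^D,T\}=\sum_k(\ell_k-\ell_{k+1})(1-e^{-W_kT})=\sum_j\pi_j\ell_j .
\end{equation}

Recall that $Y$ is the mixture of the $Y^F$ over the population. Put
\[
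G(T)=\E\min\{Y^D,T\}-\E\min\{Y,T\},\qquad T\in(0,\infty].
\]

\begin{claim}\label{cl:convex}
Suppose that $G$ has constant sign. For any type, with $\rho=-dr$,
\[
\E\psi(Y)-\E\psi(Y^D)=r(\infty)G(\infty)+\int_{(0,\infty)}G(T)\,\rho(dT).
\]
\end{claim}

\begin{proof}
If $r$ is bounded, then $\psi(z)=\psi(0)-r(\infty)z-\int\min\{z,T\}\rho(dT)$, and we take expectations. In general, replace $\psi$ on $(0,\delta)$ by its right tangent at $\delta$. This restricts $\rho$ to $(\delta,\infty)$. As $\delta\to0$, the right side converges monotonically. The left side converges because $|\psi(Y)|$ and $|\psi(Y^D)|$ are at most $\sum_j|\psi(y_j)|$, which is integrable.
\end{proof}

\subsubsection{Proof of Part 1}

Take $p$ from Lemma \ref{lem:index} and number the schools so that $p_1\le\dots\le p_m$.

\begin{claim}\label{cl:records}
$U(u)=U(M_1(u),\dots,M_m(u))$ for every $u\in\R^m$.
\end{claim}

\begin{proof}
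Take a type $F$ for which \eqref{eq:index} holds almost surely. Then $\partial_jU=x_j=0$ at almost every $u\in I_F^m$ with $u_j<M_{j-1}(u)$. Optimal lotteries are unchanged by positive affine transformations of payoffs, so the same holds on all of $\R^m$. Since $U$ is Lipschitz, it does not change when $u_j$ is raised to $M_j(u)$. Do this for $j=2,\dots,m$ in turn.
\end{proof}

\emph{Enrollments.} Capping school $j$ replaces $M_k$ by $\max\{M_k,\psi(s)\}$ for every $k\ge j$, and leaves the other $M_k$ unchanged. As $U$ is nondecreasing, Claim \ref{cl:records} gives $\Delta_1\ge\dots\ge\Delta_m$ for every type. By Claim \ref{cl:integrals},
\[
n_1/w_1\ge\dots\ge n_m/w_m .
\]
A school with vacant seats has $p_j=0$ and could have been numbered first. Its ratio $n_j/w_j$ is therefore maximal. So $n_j=\min\{\lambda_j,(n_1/w_1)w_j\}$ for all $j$. The enrollments sum to one and each term in \eqref{eq:nD} is monotone in $\bar\ell$, so $n=n^D$. In particular, our numbering satisfies $\ell_1\ge\dots\ge\ell_m$.

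\emph{Mismatch.} Capping all marked schools has the same effect on $(M_1,\dots,M_m)$ as capping only the first of them. By Claims \ref{cl:marks} and \ref{cl:records},
\[
B(s)=\sum_j\pi_j\Delta_j(s).
\]
Integrate \eqref{eq:IC} with respect to $\nu$ and use Claim \ref{cl:integrals}. For every type,
\begin{equation}\label{eq:key}
\sum_j\pi_j\frac{n_j^F}{w_j}-\E\min\{Y^F,T\}=\int(B-A)\,d\nu\ \ge\ 0 .
\end{equation}
The numbers $\pi_j$ do not depend on the type. By $n=n^D$ and \eqref{eq:YD}, the population average of the left side is $G(T)$. Hence $G\ge0$, which is \eqref{eq:dominance}.

\emph{Welfare.} A student of any type $F$ can act as follows. Given her mismatches $y$, she draws a type from the population and picks the lottery which that type would pick at $y$. Her mismatch with the assigned school is then distributed as $Y$. By Claim \ref{cl:convex},
\begin{equation}\label{eq:mimic}
V(F)\ \ge\ \E\psi(Y)\ \ge\ \E\psi(Y^D)=V^D(F).
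\end{equation}
This proves Part 1.

\subsubsection{Proof of Part 2}

Suppose that $V(F)=V^D(F)$ for some strict type $F$. We show that $U=U^D$.

For a strict type, $r$ is strictly decreasing, so $\rho$ and $\nu$ give positive mass to every open interval in $(0,\infty)$. The function $G$ is continuous and nonnegative, so \eqref{eq:mimic} and Claim \ref{cl:convex} give $G\equiv0$. Hence some strict type in the population satisfies \eqref{eq:key} with equality for all rational $T$. Fix this type and write $I$ for its interval.

The integrand in \eqref{eq:IC} is nonnegative and continuous in $s>0$. So for almost every $y$ it vanishes for all $s>0$ and all rational $T$. If $T>\max_jy_j$, then $K_sy$ is $y$ with every school capped. Thus almost every $u\in I^m$ has the following property: for every $c\in I$, the lottery $x(u)$ is optimal at the vector $u\vee c$ with coordinates $\max\{u_j,c\}$.

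Take two vectors $u,u'$ with this property and with strictly increasing coordinates. Let $k\ge2$, and suppose that $x_j(u)=x_j(u')$ for all $j>k$. Optimality of $x(u)$ at $u\vee u_{k-1}$ gives
\[
0\le(u\vee u_{k-1})\cdot\big(x(u)-x(u')\big)=(u_k-u_{k-1})\big(x_k(u)-x_k(u')\big).
\]
Exchanging $u$ and $u'$ shows that $x_k(u)=x_k(u')$. By downward induction, and because probabilities sum to one, $x(u)=x(u')$. Call this lottery $\tau'$.

By continuity and affine invariance, $U(u)=\tau'\cdot u$ whenever $u_1\le\dots\le u_m$. Claim \ref{cl:records} then gives $U=\sum_k\tau'_kM_k$. Since $n=n^D$, equation \eqref{eq:nested} gives $\tau'=\tau$. Hence $U=U^D$.

\subsubsection{Proof of Part 3}

Let the menu be ordinal. Then $n^F=n$, and $Y^F$ is distributed as $Y$, for every type. The map $K_s$ weakly preserves rankings, so $A=B$.

Number the schools as under DA, and let $\{1,\dots,z\}$ be the set of schools with $\ell_j=\ell_1$. By \eqref{eq:nD}, $n_j^D=\lambda_j$ for $j>z$. Generate the marks from independent exponential variables $\zeta_j$ with rates $w_j$, marking $j$ if $\zeta_j\le T$. If some school $j\le z$ is marked, select the one among them with the smallest $\zeta_j$. Otherwise select the first marked school, if there is one. School $j$ is selected with probability $c_jw_j$, where
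\[
c_j=\frac{1-e^{-W_zT}}{W_z}\quad(j\le z),\qquad c_j=\frac{\pi_j}{w_j}\quad(j>z).
\]
These are the averages of the decreasing function $v\mapsto Te^{-vT}$ over $(0,W_z)$ and over $(W_{j-1},W_j)$. Hence $c_j\le c_1$.

Capping all marked schools is at least as good as capping the selected one. So Claim \ref{cl:marks} gives $A=B\ge\sum_jc_jw_j\Delta_j$, and Claim \ref{cl:integrals} gives $\E\min\{Y,T\}\ge c\cdot n$. Both $n$ and $n^D$ sum to one, so
\[
c\cdot n-c\cdot n^D=\sum_{j>z}(c_j-c_1)(n_j-\lambda_j)\ge0 .
\]
Finally, $c\cdot n^D=\sum_j\pi_j\ell_j$. By \eqref{eq:YD}, $G\le0$. Claim \ref{cl:convex} now gives $V(F)=\E\psi(Y)\le\E\psi(Y^D)=V^D(F)$. \qed

\subsection{Proof of Proposition \ref{prop:precision}}

\emph{Part 1.} Take a symmetric equilibrium with an ordinally efficient menu, precision $\sigma$ and fit $g$. Gross welfare is $q\cdot\lambda+\sigma g$, so Theorem \ref{thm:main} gives $g\ge g^D(\sigma)$. By \eqref{eq:foc}, $\sigma\ge b(g^D(\sigma))$. Also $\sigma_0\le b(g^D(\sigma_0))$. By the intermediate value theorem, \eqref{eq:fixed} has a solution in $[\sigma_0,\sigma]$. Hence $\sigma\ge\sigma_-$.

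If $\sigma>\sigma_-$, then $b(g)>b(g^D(\sigma_-))$, so $g>g^D(\sigma_-)$. If $\sigma=\sigma_-$, then $g\ge g^D(\sigma_-)$, and Corollary \ref{cor:boston} makes this strict for Boston under the stated condition. The welfare claims follow from \eqref{eq:foc}.

\emph{Part 2.} Now $g\le g^D(\sigma)$, so $\sigma\le b(g^D(\sigma))$, while $1\ge b(g^D(1))$. Hence $\sigma\le\sigma_+$. As before, $g\le g^D(\sigma_+)$ whether $\sigma<\sigma_+$ or $\sigma=\sigma_+$.

\emph{Part 3.} Take any menu, allowing vectors $x\ge0$ with $\sum_jx_j\le1$, and let $v(\sigma)=\E[U(q+\sigma\theta)]$. Let $f$ be the density of $\theta$. Since $x(\cdot)$ is invariant under scaling,
\[
v'(\sigma)=\E[\theta\cdot x(q+\sigma\theta)]=\int_{\R^m}(t-q/\sigma)\cdot x(t)\,f(t-q/\sigma)\,dt .
\]
The density is smooth, and it decays at least exponentially together with its gradient. So we may differentiate under the integral. With $\kappa=q/\sigma^2$,
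\[
v''(\sigma)=\E\big[\kappa\cdot x+(\theta\cdot x)\,\big(\kappa\cdot\nabla\log f(\theta)\big)\big].
\]
The coordinates of $\nabla\log f(\theta)$ are independent, and each is a standard exponential variable minus one. Moreover, $\E(\theta\cdot x)^2\le\E\|\theta\|_2^2\le4m$. By the Cauchy--Schwarz inequality, $v''(\sigma)\le(1+2\sqrt m)\|\kappa\|_2<C''(\sigma)$.

The objective in \eqref{eq:problem} is therefore strictly concave, and all students choose the same precision. The first-order condition $\sigma=b(v'(\sigma))$ is necessary and sufficient. Under DA, this condition is \eqref{eq:fixed}.

Let $\sigma^D$ solve \eqref{eq:fixed}, and restrict precisions under Boston to $[\sigma^D,1]$. The optimal precision is unique and hence continuous in the cutoffs. The existence proof in Lemma \ref{lem:boston} thus gives an equilibrium of the restricted game, with precision $\sigma$ and fit $g=v'(\sigma)$.

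If $\sigma>\sigma^D$, the restriction does not bind, by concavity. Then $b(g)>b(g^D(\sigma^D))$, so $g>g^D(\sigma^D)$. If $\sigma=\sigma^D$, Theorem \ref{thm:main} gives $g\ge g^D(\sigma^D)$. In this case either $\sigma^D=\sigma_0$, or $v'(\sigma^D)\ge g^D(\sigma^D)\ge C'(\sigma^D)$. Again the restriction does not bind. In both cases we have a Boston equilibrium, and \eqref{eq:foc} gives the welfare comparison. \qed

\subsection{Proof of Proposition \ref{prop:size}}

Suppose that $q_{j+1}-q_j\ge L$ for all $j$. Unless $\max_j\theta_j-\min_j\theta_j\ge L$, a student ranks schools by quality and receives a fixed lottery $x^0$ under DA. Since $\E[\theta\cdot x^0]=0$,
\[
g^D(\sigma)=\E[\theta\cdot(x-x^0)]\le2\,\E\Big[\max_j|\theta_j|\ \mathbf 1\{\max_j\theta_j-\min_j\theta_j\ge L\}\Big].
\]
Fix $L$ so that the right side is at most $\varepsilon$. Fix $q_2,\dots,q_m$ accordingly, and let $q_1=-R$. It suffices to show that any sequence of Boston equilibria with $R\to\infty$ and $\sigma\in[\sigma_0,1]$ has a subsequence along which the fit tends to $(1-1/m)\log(m-1)$. We may assume that $\sigma\to\bar\sigma$ and that the cutoffs converge.

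Average utility is at most $q\cdot\lambda+\log m$, which tends to $-\infty$. So for large $R$ no school $j\ge2$ can be obtained surely. Thus $P_j<1$ for $j\ge2$, and $P_1=m$. A list headed by $j\ge2$ yields $j$ with probability $P_j$ and school $1$ otherwise. Let $a_j$ be the mass of students who list $j$ first. Then $a_jP_j=1/m$, so $a_j\ge1/m$ and $P_j\ge1/m$ for $j\geq 2$.

A student lists first the school $j\ge2$ that maximizes
\[
P_j\,(R+q_j+\sigma\theta_j-\sigma\theta_1),
\]
unless all these numbers are negative. Hence $a_1\to0$. If two of the cutoffs $P_2,\dots,P_m$ had different limits, the school with the smaller limit would have $a_j\to0$. So the limits are equal, $a_j\to1/(m-1)$, and $P_j\to\bar P=1-1/m$.

The numbers $d_j=P_j(R+q_j)-\max_{k\ge2}P_k(R+q_k)$ are bounded, since otherwise some $a_j$ would tend to zero along a subsequence. We may assume that $d_j\to\bar d_j$. The first-listed school then converges almost surely to the maximizer of $\bar d_j+\bar P\bar\sigma\theta_j$ over $j\ge2$. Equal limiting shares force the $\bar d_j$ to be equal. By dominated convergence, the fit tends to
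\[
\bar P\,\E\max_{j\ge2}\theta_j+(1-\bar P)\,\E\theta_1=\left(1-\tfrac1m\right)\log(m-1).
\]
This proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:limits}}

In both examples we specify Boston cutoffs and let the capacities be the resulting enrollments. The cutoffs are then an equilibrium.

\emph{Part 1.} Let $u_j=-y_j^2$, $w=(1,\delta,\delta)$ and $P=(3,\frac23,\frac13)$. As $\delta\to0$, the ratios $n_j/w_j$ tend to $(1,\frac23,\frac13)$. So for small $\delta$ the schools are numbered as under DA. We have $\E M_k=-2/W_k^2$. By \eqref{eq:nested}, any menu of the form $\sum_k\tau'_kM_k$ with enrollments $n'$ has expected utility $c\cdot n'$, where
\[
c_1=-2,\qquad c_j=\frac{2}{W_{j-1}W_j}\quad(j=2,3).
\]
This applies to DA, whose enrollments are $\E\nabla U$, and to $\tilde U=(M_1+M_2+M_3)/3$.

Boston's indirect utility is $U=\tilde U-H/3$, where $H=\min\{M_2-M_1,M_3-M_2\}$. Its expected utility minus that of DA is therefore
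\[
\E[U-c\cdot\nabla U]=\tfrac13\,\E[c\cdot\nabla H-H].
\]
The function $H$ vanishes unless $y_3<y_2<y_1$. Let $D$ be the part of this region where $y_1^2-y_2^2<y_2^2-y_3^2$. As $\delta\to0$, we have $c_2-c_1\to4$ and $c_3-c_2\to0$. Hence
\[
\delta^{-2}\,\E[c\cdot\nabla H-H]\ \longrightarrow\ \int_{0<y_3<y_2<y_1}(4\cdot\mathbf 1_D-H)\,e^{-y_1}dy=\int_D(4-2y_1)\,e^{-y_1}dy ,
\]
where the equality is an integration by parts in $y_1$. The section of $D$ at $y_1$ has area $\alpha y_1^2$ for a constant $\alpha>0$. The limit is $\alpha(8-12)<0$, so DA is strictly better for small $\delta$.

\emph{Part 2.} Let $u_3=1$ and $u_2=\frac34$. Let $u_1$ have distribution function $F_1(t)=e^{t-1}$ on $[0,1]$, with an atom at $0$. Put
\[
h(t)=\E[t-u_1\mid u_1\le t]=1-e^{-t},\qquad\beta=F_1(\tfrac12).
\]
Take $P=(3,\frac12,\frac14)$. A student lists school $2$ first if $u_1<\frac12$, and school $3$ first otherwise. So $\lambda_2=\beta/2$ and $\lambda_3=(1-\beta)/4$. Boston's expected utility exceeds $\E u_1$ by
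\[
\E\max\left\{\tfrac14(1-u_1),\ \tfrac12\left(\tfrac34-u_1\right)\right\}=\tfrac14h(1)+\tfrac{\beta}{4}h(\tfrac12).
\]
Under DA, school $3$ fills first, with a random sample of students. School $2$ fills next, with a random sample of those with $u_1<\frac34$. School $1$ is still open then, because $\lambda_2/F_1(\frac34)<\frac12<\lambda_1$. So DA's expected utility exceeds $\E u_1$ by $\lambda_3h(1)+\lambda_2h(\frac34)$. Boston's expected utility minus that of DA is
\[
\tfrac{\beta}{4}\left[h(1)+h(\tfrac12)-2h(\tfrac34)\right],
\]
which is negative because $h$ is strictly concave. \qed

\end{document}
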